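\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ml}{\mathrm{ml}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\title{On the minimum leaf number of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ml(G)$ be the smallest number of leaves in a spanning tree of a connected graph $G$. Goedgebeur, Ozeki, Van Cleemput, and Wiener proved the sharp bound $\ml(G)\le (n+2)/6$ for cubic graphs of order $n$. We determine the sharp bound for every degree $d\ge 100$: a connected $d$-regular graph of order $n$ is hamiltonian or satisfies
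\[\ml(G)\le \frac{(d-2)n+2}{d(d-1)}.\]
For every $d\ge4$ we prove the same statement with the slightly weaker bound $(2n+2)/(2d+1)$. We also disprove four conjectures of the same authors, concerning 3-connected, planar, and bipartite cubic graphs.
\end{abstract}

\section{Preliminaries}

Graphs are finite and simple. We write $G[X]$ for the subgraph induced by $X$, and $G-X$ for the graph obtained by deleting the vertices of $X$. A \emph{path cover} is a spanning subgraph whose components are paths; a path may have just one vertex.

\begin{definition}
The minimum leaf number $\ml(G)$ of a connected graph $G$ is the least number of leaves in a spanning tree. The path covering number $\mu(G)$ is the least number of paths in a path cover, and a cover with $\mu(G)$ paths is called minimum. The cyclomatic number of a graph $H$ with $k$ components is $\beta(H)=|E(H)|-|V(H)|+k$.
\end{definition}

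We shall have to delete vertices, so we need a version of $\ml$ for graphs that may be disconnected.

\begin{definition}
For $A\subseteq V(H)$, let $\varphi(H,A)$ be the minimum, over all spanning forests of $H$, of the number of vertices outside $A$ that have degree at most $1$ in the forest. Put $\varphi(H)=\varphi(H,\emptyset)$.
\end{definition}

\begin{claim}\label{forest}
A connected graph $G$ has a spanning tree with at most $\varphi(G,A)$ leaves outside $A$. In particular, $\ml(G)\le\varphi(G)\le2\mu(G)$.
\end{claim}

\begin{proof}
Extending a forest to a tree decreases no degree, and a path has at most two ends.
\end{proof}

\section{Introduction}

Regularity forces hamiltonian properties as long as the order is small compared with the degree. Jackson~\cite{Ja} proved that 2-connected $d$-regular graphs on at most $3d$ vertices are hamiltonian. Cranston and O~\cite{CO} showed that connected $d$-regular graphs are hamiltonian up to order $2d+2$ and traceable up to order $3d+3$. For larger orders one asks how far from traceable a regular graph can be, and $\mu$ and $\ml$ are the two usual measures.

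For connected cubic graphs of order $n$ both are understood. Reed~\cite{Re} proved $\mu(G)\le\lceil n/9\rceil$. Salamon and Wiener~\cite{SW} obtained $\ml(G)\le(n+8)/6$, and Goedgebeur, Ozeki, Van Cleemput, and Wiener~\cite{GOVW} established the sharp bound $(n+2)/6$ conjectured by Zoeram and Yaqubi~\cite{ZY}. They also proposed stronger bounds for five classes of cubic graphs.

For larger degrees, research has concentrated on path covers. Magnant and Martin~\cite{MM} conjectured that $\mu(G)\le n/(d+1)$ for $d$-regular graphs and verified this for $d\le5$. Feige and Fuchs~\cite{FF} settled $d=6$, and Gruslys and Letzter~\cite{GL} dealt with large graphs whose degree is linear in $n$. Feige, Ravi, and Singh~\cite{FRS} showed that $\mu(G)=O(n/\sqrt d)$. In 2025 Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser~\cite{CDG} improved this to $\mu(G)\le 2n/(d+1)$. By Claim~\ref{forest} their theorem gives $\ml(G)\le4n/(d+1)$, which for large $d$ is the best general bound we know of in the literature.

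Even the value conjectured by Magnant and Martin would give only $2n/(d+1)$ leaves in this way. We show that the correct answer is slightly less than half of that, and determine it for $d\ge100$.

\section{Results and conjectures}

\subsection{General case}

A hamiltonian graph has $\ml(G)=2$, so we exclude such graphs. Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $d\ge100$. Every connected non-hamiltonian $d$-regular graph $G$ of order $n$ satisfies
\[\ml(G)\le\frac{(d-2)n+2}{d(d-1)}.\]
\end{theorem}

\begin{theorem}\label{alld}
Let $d\ge4$. Every connected non-hamiltonian $d$-regular graph $G$ of order $n$ satisfies $\ml(G)\le\frac{2n+2}{2d+1}$.
\end{theorem}

A connected $d$-regular graph has $\beta(G)=(d-2)n/2+1$, so the bound of Theorem~\ref{main} is $\beta(G)/\binom d2$. Both theorems therefore follow from the next one, in which regularity is not needed. Put
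\[\gamma=\binom d2\ \text{ if } d\ge100,\qquad \gamma=\frac{(d-2)(2d+1)}4\ \text{ if } 4\le d\le99.\]
The second expression is smaller than the first for every $d\ge4$.

\begin{theorem}\label{general}
Let $d\ge4$, and let $G$ be a connected graph of maximum degree at most $d$ that is not both $d$-regular and hamiltonian. Then $G$ has a spanning tree in which at most $\beta(G)/\gamma$ leaves have degree $d$ in $G$.
\end{theorem}

Theorem~\ref{general} is proved in Section~\ref{proofs}. First we check that Theorem~\ref{main} cannot be improved.

\begin{claim}
For every $d\ge3$ there are infinitely many connected $d$-regular graphs with $\ml(G)\ge\big\lfloor\frac{(d-2)n+2}{d(d-1)}\big\rfloor$.
\end{claim}

\begin{proof}
Let $K$ be a cycle if $d$ is even, and a tree with all degrees $1$ or $3$ if $d$ is odd. For each vertex $v$ of $K$ take $(d-\deg_K v)/2$ copies of $K_{d+1}$ minus an edge, and join $v$ to both ends of each missing edge. The resulting graph $G$ is $d$-regular. Suppose that $k$ copies were used. Each has a single outside neighbour, so it contains a leaf of every spanning tree. Moreover $\beta(G)=k\binom d2+\beta(K)$ and $\beta(K)\le1$.
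\end{proof}

\begin{remark}
The bound of Theorem~\ref{main} is less than $2$ for $n\le2d+2$ and less than $3$ for $n\le3d+3$. Thus for $d\ge100$ the two theorems of Cranston and O are its first two cases.
\end{remark}

For $d=3$ the formula gives the bound $(n+2)/6$ of~\cite{GOVW}. We have not optimized the constant $100$, and for the degrees in between we prove only Theorem~\ref{alld}.

\begin{conjecture}
Theorem~\ref{main} also holds for $4\le d\le99$.
\end{conjecture}

\subsection{Cubic case}

Four of the conjectures of~\cite{GOVW} assert that a cubic graph of order $n$ has minimum leaf number at most $\lceil n/16+1/2\rceil$ if it is 3-connected, $n/14+1$ if it is 2-connected and planar, $n/20+1$ if it is bipartite, and $n/26+1$ if it is bipartite and planar. All four are false.

\begin{theorem}
There are infinitely many cubic graphs of each of the following kinds:
\begin{enumerate}
\item 3-connected, with $\ml(G)\ge2n/29$;
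\item 2-connected and planar, with $\ml(G)\ge n/10$;
\item 2-connected and bipartite, with $\ml(G)\ge n/14$;
\item 2-connected, bipartite and planar, with $\ml(G)\ge n/18$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ denote a spanning tree. If a set $X$ contains no leaf of $T$, then each component of $T[X]$ is incident with at least two edges of $T$ leaving $X$.

For the first family, replace every vertex of a 3-connected cubic graph by $K_{2,3}$, that is, by $K_{3,3}$ minus a vertex. In each $K_{2,3}$ replace the three vertices of the larger side by copies of $P^*$, the Petersen graph minus a vertex. These substitutions preserve 3-connectivity, and each original vertex becomes a piece of order $29$. Suppose that a copy of $P^*$ contains no leaf. Only three edges leave it, so $T$ induces a connected graph on it. All three edges are in $T$, since otherwise we would obtain a hamiltonian cycle of the Petersen graph. Two such copies in one piece would form a cycle with the two remaining vertices of the $K_{2,3}$. Hence every piece contains two leaves.

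For the other families, let $J$ be $K_4$, $K_{3,3}$, or the cube, respectively, with one edge deleted. A piece consists of two copies of $J$ and two vertices $a,b$; in each copy one vertex of degree $2$ is joined to $a$ and the other to $b$. Arrange at least two pieces in a ring, joining each $b$ to the next $a$. The graph is of the required kind, and the pieces have order $10$, $14$, and $18$. If a copy of $J$ contains no leaf, then $T$ contains an $a$--$b$ path through it. This cannot hold for both copies, so every piece contains a leaf.
\end{proof}

\section{Proofs of the main results}\label{proofs}

It remains to prove Theorem~\ref{general}. From now on $d\ge4$ is fixed, all graphs have maximum degree at most $d$, and $D=2\gamma/(d-2)$. Thus $D=d+1+\frac2{d-2}$ if $d\ge100$, and $D=d+\frac12$ otherwise.

We use the rotations of P\'osa~\cite{Po} in the form developed for minimum path covers by Christoph et al.~\cite{CDG}. From their paper we also take the plan of studying the set of all possible ends, and of shrinking this set step by step at places found by double counting. Our steps delete whole paths, and each leaf must be paid for by $D$ vertices. A step may remove too few possible ends for this. The main new ingredient, Lemma~\ref{count}, is a weighted induction which finds the missing vertices elsewhere. Paths that cost two leaves need a separate estimate, Lemma~\ref{rooted}.

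\subsection{Rotations}

Let $F$ be a minimum path cover of a graph $H$. An \emph{end} of $F$ is a vertex of degree at most $1$ in $F$. Suppose that $x$ is an end, $xv\in E(H)\setminus E(F)$, $vu\in E(F)$, and $F+xv-vu$ is a path cover. We say that this cover arises by a \emph{rotation} at $x$ with \emph{pivot} $v$. It is again minimum, $u$ is one of its ends, and a rotation at $u$ restores $F$. So rotations divide the minimum path covers into \emph{classes}.

Fix a class $\cF$, and let $C=C(\cF)$ be the set of all ends of its members. Every edge added or deleted by a rotation meets $C$, so $F-C$ is the same for all $F\in\cF$. We call its components \emph{bars}; a bar is \emph{long} if it has at least two vertices. An edge of $F[C]$ is a \emph{link}. The vertices of $C$ cut the paths of $F$ into \emph{gaps}: a gap is either a link, or a bar together with the two edges of $F$ attaching it to $C$. There are $|C|-\mu(H)$ gaps, so the number of links does not depend on $F$ either.

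\begin{claim}\label{basic}
Let $x$ be an end of a path $P$ of $F\in\cF$, and let $v$ be a neighbour of $x$ in $H$.
\begin{enumerate}
\item[(a)] If $v\in V(P)$, the vertex preceding $v$, as seen from $x$, is in $C$. Otherwise $v$ has two neighbours in $F$, and a rotation at $x$ with pivot $v$ can delete the edge to either of them; thus both are in $C$.
\item[(b)] If $v$ is in a long bar $U$, then $U$ lies on $P$ and $v$ is the vertex of $U$ nearest to $x$.
\item[(c)] If $v$ is in a long bar $U$, then the other end of $P$ has no neighbour in the component of $P-U$ containing $x$.
\end{enumerate}
\end{claim}

\begin{proof}
Ends of different paths are non-adjacent, since $F$ is minimum. This and the definition of a rotation give (a), and (a) implies (b). If (c) failed, a rotation at the other end would reverse $U$ as seen from $x$, contradicting (b).
\end{proof}

An end $x$ \emph{sees} a gap of its path if it is adjacent to the second vertex of that gap, counted from $x$. By (a), the neighbours of $x$ on its path correspond bijectively to the gaps it sees.

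Let $P$ be a path of $F\in\cF$. A rotation is \emph{inside} $P$ if its end and its pivot are in $V(P)$. We call $P$ \emph{cyclic} if zero or more such rotations turn it into a path whose ends coincide or are adjacent. Next, $F-P$ is a minimum path cover of $H-P$. Let $\cF'$ be its class in $H-P$. Adding $P$ to a member of $\cF'$ gives a member of $\cF$, so $C(\cF')\subseteq C$. We call $P$ \emph{removable} if no vertex of $C(\cF')$ has a neighbour on $P$.

\begin{claim}\label{removable}
\begin{enumerate}
\item[(a)] If $P$ is not cyclic, then its two ends see no common link, and at most one long bar contains neighbours of both ends.
\item[(b)] If $P$ is cyclic, then $V(P)\subseteq C$ and $P$ is removable.
\item[(c)] Every $x\in C$ is an end of a removable path of some member of $\cF$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) If both ends see a link, at most one rotation makes the ends adjacent. The second assertion follows from Claim~\ref{basic}(c).

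(b) Once the ends are adjacent, rotations move them around the cycle, so each vertex of $P$ becomes an end. No end of another path can be adjacent to it.

(c) Among the members of $\cF$ with end $x$, choose one in which the path $P$ containing $x$ is shortest. If an end of a member of $\cF'$ had a neighbour on $P$, Claim~\ref{basic}(a) would give a rotation shortening the path containing $x$.
\end{proof}

\subsection{Paths with a fixed end}

Let $P$ be a path in $H$ with at least two vertices, and let $x$ be one of its ends. Consider all paths obtained by rotations inside $P$ at the other end only. We read them from this \emph{moving end} (left) to $x$ (right), and denote the set of their moving ends by $Y=Y(P,x)$. In this subsection we assume that every vertex of $Y$ has $d$ neighbours on $P$.

Here links, bars, and gaps are taken with respect to $Y$. The bar containing $x$ is the \emph{tail}; with its one attaching edge it also counts as a gap. Write $m=|Y|$, and let $\lambda$ and $r$ be the numbers of links and bars. Each vertex of $Y$ is the left end of exactly one gap, so $m=\lambda+r$. The moving end sees exactly $d$ gaps. Hence $m\ge d$, and the moving end has at most $\lambda$ neighbours in $Y$ and at most one in each bar, namely its leftmost vertex. If it sees a gap with left end $u$, we can make $u$ the moving end by reversing the path up to $u$.

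\begin{lemma}\label{oneend}
We have $\beta(H[V(P)])\ge\binom d2$.
\end{lemma}

\begin{proof}
We count the edges outside $P$ that meet $Y$. They have $(d-2)m+1$ incidences with $Y$. If $m\ge d+1$, their number is at least $\binom d2-\frac12$, and it is an integer. If $m=d$, then $\lambda\le d-1$, and at most $d\lambda/2-\lambda$ of them lie inside $Y$. So their number is at least $(d-1)^2-(d-1)(d-2)/2=\binom d2$.
\end{proof}

\begin{lemma}\label{rooted}
Let $d\ge100$. Suppose that the tail is long and is not the only bar. Let $\cU$ be a set of long bars other than the tail, and let $\omega(z)$ be the number of neighbours of $z$ in $Y\cup\bigcup\cU$. Then there is a set $S\subseteq Y$ with $|S|=d+2$ and
\[\sum_{z\in S}\omega(z)\le d(\lambda+|\cU|)+19.\]
\end{lemma}

\begin{proof}
For $z\in Y$ let $\deg_Y z$ be its number of neighbours in $Y$, let $\delta(z)=\lambda-\deg_Yz$, and let $\varepsilon(z)$ be the number of bars in $\cU$ containing no neighbour of $z$. Thus $\delta(z)$ is the number of links that $z$ does not see when it is the moving end.

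Take any of our paths, with moving end $z$. Call the components that $Y$ induces on it \emph{segments}, and call a segment \emph{trivial} if it is a single vertex. Let $L$ be the set of left ends of the $d$ gaps seen by $z$. We need three facts.
\begin{enumerate}
\item[(i)] The first vertex of a segment has no neighbour in $L$ to its left, and the last vertex has no neighbour in $L$ to its right.
\item[(ii)] Two trivial segments are not adjacent in $H$.
\item[(iii)] Let $u,u'\in L$, with $u$ to the left of $u'$. If $u$ is adjacent to the vertex following $u'$, then $u'$ has no neighbour in a long bar to the left of $u$.
\end{enumerate}
For (i), make the vertex of $L$ the moving end. The first or last vertex in question is then preceded by a vertex outside $Y$, so it is not adjacent to the moving end. For (ii), a trivial segment keeps its path edges until it becomes the moving end. So when one of the two is the moving end for the first time, the other is preceded by a vertex outside $Y$. For (iii), we can make $u'$ the moving end either directly or by way of $u$. The two resulting paths traverse the bar in opposite directions, and a neighbour of $u'$ would have to be its leftmost vertex in both.

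\smallskip
\emph{Step 1. If $\lambda\le d+1$ and $\delta(z)\le1$ for some $z\in Y$, then there are at most $\max(2,\lambda)$ vertices whose values of $\delta$ sum to at least $2\lambda-9$.}

Take a path with moving end $z$. With at most one exception, every vertex of $Y\setminus L$ is the last vertex of a segment. Let $a_1,\dots,a_\nu$ be the first vertices of the non-trivial segments, from left to right; clearly $\nu\le\lambda$. If $a_i\in L$, then by both parts of (i) its only possible neighbour in $Y$ to its left is the exceptional vertex. At least $i-1$ links lie to its left, so making $a_i$ the moving end shows that $\delta(a_i)\ge i-2$. At most one $a_i$ is outside $L$. Hence the sum $Q$ of $\delta(a_i)$ over $i\ge3$ satisfies $Q\ge(\nu-2)(\nu-3)/2$ if $\nu\ge2$. In particular $Q\ge2\nu-7$ for every $\nu$.

By (i) and (ii), a trivial segment has at most $\nu+1$ neighbours in $Y$. If there are two trivial segments, then together with $a_3,\dots,a_\nu$ they give a sum of at least $2(\lambda-\nu-1)+2\nu-7=2\lambda-9$.

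Otherwise $\nu\ge r-1$, as there are $r$ segments. Let $u,u'$ be the vertices of $Y$ on the two sides of a bar other than the tail. By (i), no vertex of $L$ is adjacent to both. Each of them has at most $r$ neighbours outside $Y$, so
\[2(d-r)\le\deg_Yu+\deg_Yu'\le d+2(m-d)=2\lambda+2r-d.\]
Thus $4r\ge3d-2\lambda\ge d-2$ and $\nu\ge(d-6)/4$. Since $d\ge100$,
\[Q\ge(d-14)(d-18)/32\ge2d-7\ge2\lambda-9.\]

\emph{Step 2. We have $m\ge d+2$.}

Suppose that $m\le d+1$. Then the moving end always sees all gaps but at most one. We count the $dm$ edge incidences at $Y$.

First, $\sum_{z\in Y}\deg_Yz\le d\lambda$. If $\lambda\ge9$, Step 1 bounds this sum by $m\lambda-(2\lambda-9)\le d\lambda$. If $\lambda\le8$, then by (ii) every edge of $H[Y]$ meets one of the at most $2\lambda$ vertices of the non-trivial segments, so the sum is at most $4\lambda^2\le d\lambda$.

Next, a one-vertex bar receives at most $d$ edges from $Y$, and the tail, being long, at most $d-1$. Let $U$ be another long bar. In some path the moving end sees a gap to the right of $U$, for otherwise the vertices of $Y$ to the right of $U$ could never become the moving end. The corresponding rotation takes everything on the left of $U$ to its right. So in one of these two paths at least $m/2\ge4$ gaps lie to the right of $U$, and the moving end sees three of them. Let their left ends be $u,u',u''$, in this order. When $u$ is made the moving end, it sees the gap following $u'$ or the gap following $u''$. By (iii), $u'$ or $u''$ has no neighbour in $U$. Thus $U$ receives at most $m-1\le d$ edges from $Y$.

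Altogether $dm\le d\lambda+dr-1$, a contradiction.

\smallskip
\emph{Step 3. The choice of $S$.}

Put $h=\lambda+|\cU|$, so that $\omega=h-\delta-\varepsilon$. If $h\ge d+2$, any $d+2$ vertices will do, since $\omega\le d$. Let $h\le d+1$. By Step 2 it suffices to find at most $d+2$ vertices on which $\delta+\varepsilon$ sums to at least $2h-19$. This is immediate if $\delta+\varepsilon\ge2$ everywhere. So take a path whose moving end $z$ has $\delta(z)+\varepsilon(z)\le1$.

Let $U_1,\dots,U_k$, from left to right, be the bars of $\cU$ containing a neighbour of $z$; then $k\ge|\cU|-1$. Let $u_i$ be the vertex preceding $U_i$. By (iii), for each $i\ge5$ either $u_i$ has no neighbour in $U_1\cup U_2$, or neither $u_3$ nor $u_4$ has a neighbour in $U_i$. Hence $\sum_{i\ge3}\varepsilon(u_i)\ge2(k-4)\ge2|\cU|-10$. These vertices and those of Step 1 give the required sum, and their number is at most $\max(0,|\cU|-2)+\max(2,\lambda)\le d+1$.
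\end{proof}

\subsection{The counting lemma}

A \emph{pendant set} of a graph $G$ is a non-empty set $B$ of vertices of degree $d$ that has exactly one outside neighbour $a$, such that $B\cup\{a\}\ne V(G)$ and $G[B\cup\{a\}]$ has a hamiltonian path starting at $a$. In this subsection $G$ has no pendant set.

Let $H$ be a subgraph of $G$ and $\cF$ a class of minimum path covers of $H$. The pair $(H,\cF)$ is \emph{reduced} if every vertex of $C=C(\cF)$ has degree $d$ in $H$, and every cyclic path of a member of $\cF$ has at most $d-2$ vertices. Deleting a removable path from a reduced pair gives a reduced pair.

A \emph{marking} is a set $\cM$ of long bars with the following property: whenever an end $z$ of a member of $\cF$ has a neighbour $v$ in a bar of $\cM$, the subpath from $z$ to $v$ has at most $d-2$ vertices. Given a marking, put $Z=C\cup\bigcup\cM$. The \emph{weight} $w(z)$ of $z\in C$ is its number of neighbours in $Z$, and $w(S)$ denotes the total weight of a set $S$. A gap is \emph{counted} if it is a link or its bar is marked. Finally, let
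\[N=\mu(H)+\#\{\text{counted gaps}\}=|C|-\#\{\text{unmarked bars}\},\qquad t(S)=dN-w(S).\]

\begin{lemma}\label{count}
For every reduced pair $(H,\cF)$ and every marking there is a set $S\subseteq C$ with
\[t(S)\ge0\qquad\text{and}\qquad |S|+t(S)/d\ge D\,\varphi(H).\]
\end{lemma}

\begin{proof}
We use induction on $\mu(H)$, the empty graph being trivial.

If some unmarked bar $U_0$ has at least $d+1$ neighbours in $C$, let $X$ be the set of these neighbours; we call this the \emph{heavy} case. Otherwise let $X=C$. In this \emph{light} case each unmarked bar receives at most $d$ edges from $C$, by Claim~\ref{basic}(b). Hence $w(C)\ge dN$, that is,
\begin{equation}\label{light}
w(C\setminus S)\ge t(S)\qquad\text{for all }S\subseteq C.
\end{equation}

Choose $x\in X$ of maximum weight, and $F\in\cF$ with a removable path $P$ ending at $x$. Let $y$ be the other end of $P$, possibly $y=x$. Let $(H',\cF')$ be the reduced pair obtained by deleting $P$, and put $F'=F-P$ and $C'=C(\cF')$. In the heavy case $U_0$ is long, so it lies on $P$, and therefore $X\cap C'=\emptyset$.

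Let $g$ be the number of counted gaps on $P$. Let $O$ be the set of vertices of $C\setminus V(P)$ adjacent to $x$ or $y$, and let $c$ be the number of those adjacent to both. Note that $O\cap C'=\emptyset$.

\smallskip
\emph{Step 1. Applying the induction hypothesis.}

Let $\cM'$ consist of the long bars of $\cF'$ that belong to $\cM$ or are contained in $O$. This is a marking. Indeed, the members of $\cM$ inherit the required property. Let $W\subseteq O$ be a long bar, and let an end $z$ of a member of $\cF'$ be adjacent to $v\in W$. The vertex $v'$ following $v$ is in $W$, so it is adjacent to an end of $P$. Add $P$ to the cover and rotate with pivot $v'$, deleting $v'v$. The subpath from $z$ to $v$ becomes a cyclic path of a member of $\cF$, so it has at most $d-2$ vertices.

Define $Z',w',N',t'$ from $\cM'$, let $S'\subseteq C'$ be given by induction, and put $\tau=t'(S')\ge0$. We claim that
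\begin{equation}\label{transfer}
t(S')\ge\tau+d(g+|O|+1)+c.
\end{equation}

Call the components of $F[O]$ \emph{runs}. By Claim~\ref{basic}(a), a run with $i$ vertices is incident with $i+1$ links of $F$, and different runs are incident with different links. Each of the $c$ common neighbours of $x$ and $y$ is a run by itself, since otherwise $P$ could be inserted between two consecutive vertices of $O$. We group the counted gaps of $F$ outside $P$ into \emph{units}: the links incident with one run form a unit, and every other such gap is a unit by itself. There are $N-\mu(H)-g-|O|$ units, and each lies within one gap of $F'$. We charge the units as follows.
\begin{itemize}
\item Each counted gap of $F'$ consists of exactly one unit. Charge $d$ to it.
\item Suppose that $v\in Z\setminus Z'$ has a neighbour in $C'$. Then $v$ is an endvertex of an unmarked bar $W$ of $\cF'$. Choose an edge of $F$ from $v$ to $C'$. It lies in a counted gap of $F$, and hence in a unit. Charge to this unit the number of neighbours of $v$ in $C'$.
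\item For each of the $c$ common neighbours, charge $1$ to the unit of its run.
\end{itemize}
Two different endvertices of $W$ cannot charge the same unit, as then $W\in\cM$ or $W\subseteq O$, and $W$ would be in $\cM'$. A unit charged by the first rule receives no other charge. If a unit is charged by both of the last two rules, then $v$ is the common neighbour; it is adjacent to $x$, so it has at most $d-1$ neighbours in $C'$. Thus no unit receives more than $d$, and
\[d\big(N'-\mu(H')\big)+w(S')-w'(S')+c\le d\big(N-\mu(H)-g-|O|\big).\]
Since $\mu(H')=\mu(H)-1$, this is \eqref{transfer}.

\smallskip
Call $P$ \emph{open} if, after zero or more rotations inside $P$, one of its ends has a neighbour in $H'$. A cyclic path is open, as it has at most $d-2$ vertices.

\smallskip
\emph{Step 2. The path $P$ is open.}

Attaching $P$ by such an end shows that $\varphi(H)\le\varphi(H')+1$. The neighbours of $x$ and $y$ in $Z\setminus V(P)$ are in $O$, by Claim~\ref{basic}(b). At most $d-3$ counted gaps are seen by both $x$ and $y$: a cyclic path has at most $d-3$ gaps, and otherwise Claim~\ref{removable}(a) applies. Therefore
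\begin{equation}\label{ends}
w(x)\le g+|O|,\qquad w(x)+w(y)\le g+|O|+c+d-3.
\end{equation}

We have $|X\setminus S'|\ge d+1$. In the heavy case this holds because $X\cap C'=\emptyset$. In the light case \eqref{light}, \eqref{transfer}, and \eqref{ends} give $w(X\setminus S')>d\,w(x)$, and $x$ has maximum weight. Form $S$ by adding to $S'$ the vertex $y$ and $d$ further vertices of $X$. By \eqref{transfer} and \eqref{ends},
\[t(S)\ge t(S')-(d-1)w(x)-\big(w(x)+w(y)\big)\ge\tau+3.\]
So $|S|+t(S)/d$ exceeds $|S'|+\tau/d$ by at least $d+1+3/d\ge D$, as required.

\smallskip
\emph{Step 3. The path $P$ is not open.}

Now $\varphi(H)\le\varphi(H')+2$, the set $O$ is empty, and $P$ is not cyclic. Put $Y=Y(P,x)\subseteq C$. Every vertex of $Y$ has $d$ neighbours on $P$, and none is adjacent to $x$. In particular the tail is long.

In the heavy case we first arrange that $X\cap Y=\emptyset$. Suppose that $z\in X\cap Y$, and rotate $P$ so that its ends are $x$ and $z$. Both have a neighbour in $U_0$. By Claim~\ref{basic}(b) and (c), the rotations keeping $x$ fixed act only on the side of $U_0$ containing $z$, and conversely. So the two sides can be rotated independently. Replace $X$ by $Y(P,z)$, and rotate the side of $x$ so that its end, which we again call $x$, has maximum weight in the new $X$. This changes neither $Y$ nor $g$. Thus in the heavy case we may assume that $X$ has at least $d$ vertices, all of weight at most $w(x)$, and is disjoint from $C'\cup Y$.

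Let $\lambda$ be the number of edges of $P[Y]$. Call a component $W$ of $P-Y$ \emph{loaded} if some vertex of $Y$ has a neighbour in $W\cap Z$, and let $\ell$ be the number of loaded components. We claim that
\begin{equation}\label{closed}
g\ge w(x)+\lambda+\ell.
\end{equation}
Here gaps are again taken with respect to $C$. A component $W$ with its attaching edges is a union of gaps. Let $g_W$ of them be counted; this number is not changed by the rotations that keep $x$ fixed. We have $g=\lambda+\sum_Wg_W$. Each of the $w(x)$ neighbours of $x$ in $Z$ lies in some $W$, and corresponds to one of these $g_W$ gaps that is seen by $x$. It therefore suffices to show that if $W$ is loaded, then for one of the paths $x$ does not see all $g_W$ gaps.

Take a path with ends $x$ and $z$, where $z\in Y$ has a neighbour in $W\cap Z$. Then $z$ sees one of the $g_W$ gaps. Suppose that $x$ sees it too. By Claim~\ref{removable}(a) it is not a link, so it contains a marked bar $U$. By Claim~\ref{basic}(b) and (c), all $d$ neighbours of $x$ lie on the subpath from $x$ to its neighbour in $U$. This contradicts the definition of a marking, and \eqref{closed} follows.

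The weight of a vertex of $Y$ is at most its number of neighbours in $Y$ and in loaded components, which is at most $\lambda+\ell$. If $d\le99$, let $S_Y$ consist of any $d$ vertices of $Y$, and put $b=0$.

If $d\ge100$, note that the tail is not the only component of $P-Y$, since otherwise $Y$ would be a pendant set of $G$. Let $S_Y$ be the set of $d+2$ vertices given by Lemma~\ref{rooted}, where $\cU$ consists of the long loaded components other than the tail, and put $b=19$. Each remaining loaded component receives at most $d$ edges from $Y$. For every $d$ we thus have
\[w(S_Y)\le d(\lambda+\ell)+b.\]
Together with \eqref{transfer} and \eqref{closed}, this gives
\[t(S'\cup S_Y)\ge\tau+d\,w(x)+d-b.\]

There are $d$ vertices of $X$ outside $S'\cup S_Y$: in the light case by \eqref{light}, and in the heavy case by the assumption made above. Adding them to $S'\cup S_Y$ gives a set $S$ with $t(S)\ge\tau+d-b\ge0$. If $d\le99$, then $|S|+t(S)/d$ exceeds $|S'|+\tau/d$ by at least $2d+1=2D$. If $d\ge100$, it does so by at least
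\[2d+3-\frac{19}d\ge2d+2+\frac4{d-2}=2D.\qedhere\]
\end{proof}

\begin{corollary}\label{reduced}
Every reduced pair $(H,\cF)$ satisfies $\varphi(H)\le\beta(H)/\gamma$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{count} with the empty marking. For a bar $U$, let $e_U\ge2$ be the number of edges between $U$ and $C$. Then
\[D\varphi(H)\le N+\sum_{z\in S}\frac{d-w(z)}d\le|C|+\sum_U\frac{e_U-d}d\le|C|+\sum_U\frac{e_U-2}{d-2}.\]
As $U$ is a path, $e_U-2\le\sum_{v\in U}(\deg_Hv-2)$. The vertices of $C$ have degree $d$, so the right-hand side is at most
\[\sum_{v\in V(H)}\frac{\deg_Hv-2}{d-2}\le\frac{2\beta(H)}{d-2}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

We use induction on the order of $G$. Suppose first that $G$ has a pendant set $B$, with outside neighbour $a$. Since $a$ has a neighbour outside $B$, we have $|B|\ge d+1$. If $e\ge1$ edges join $B$ to $a$, then
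\[\beta(G)-\beta(G-B)=\frac{(d-2)|B|+e}2\ge\binom d2-\frac12,\]
so this integer is at least $\gamma$. The graph $G-B$ is connected and not $d$-regular. Take its spanning tree given by induction, and add a path from $a$ through all of $B$. Then $a$ is not a leaf, one new leaf appears, and we are done.

So assume that $G$ has no pendant set. We prove the following statement.

\begin{quote}
$(*)$ Let $H$ be a subgraph of $G$, let $A\subseteq V(H)$, and let $\cF$ be a class of minimum path covers of $H$ such that every vertex of $C(\cF)\setminus A$ has degree $d$ in $H$. Then $\varphi(H,A)\le\beta(H)/\gamma$.
\end{quote}

The theorem follows from Claim~\ref{forest} and $(*)$, where $H=G$ and $A$ is the set of vertices of degree less than $d$.

Take a counterexample to $(*)$ with $|V(H)|+|E(H)|$ minimum, and put $C=C(\cF)$. Both sides are additive over components, so $H$ is connected. Deleting a removable path $P$ preserves the hypothesis of $(*)$. Call $\varphi(H,A)-\varphi(H-P,A\setminus V(P))$ the \emph{cost} of $P$. By minimality, every removable path satisfies
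\begin{equation}\label{cost}
\gamma\cdot\mathrm{cost}(P)>\beta(H)-\beta(H-P)\ge\beta(H[V(P)])\ge0.
\end{equation}
We show in three steps that $(H,\cF)$ is reduced.

\smallskip
\emph{Every vertex of $C$ has degree $d$.} It suffices to exclude $x\in C\cap A$. Let $P$ be a removable path ending at such a vertex $x$. Its cost is at most $1$. If $P$ is a single vertex, or if some vertex of $Y(P,x)$ is in $A$ or has a neighbour outside $P$, its cost is at most $0$. Otherwise Lemma~\ref{oneend} gives $\beta(H[V(P)])\ge\gamma$. Either way \eqref{cost} fails.

\smallskip
\emph{Every bridge of $H$ belongs to every member of $\cF$.} Suppose that a bridge $uv$ is not in $F\in\cF$. By minimality, $(*)$ holds for $H-uv$, the set $A\cup\{u,v\}$, and the class of $F$ in $H-uv$. Extend the resulting forest to a maximal forest of $H-uv$ and add $uv$. By the previous step $H$ has minimum degree at least $2$, so neither $u$ nor $v$ is a leaf. As $\beta(H-uv)=\beta(H)$, this contradicts the choice of $H$.

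\smallskip
\emph{Every cyclic path has at most $d-2$ vertices.} Let $P$ be cyclic with $q\ge d-1$ vertices. By Claim~\ref{removable}(b) it is removable and all its vertices have degree $d$. If $P$ spanned $H$, then $G=H$ would be $d$-regular and hamiltonian. So $H-P$ has $k\ge1$ components. By the previous step they are joined to $P$ by $e\ge2k$ edges. Any vertex of $P$ can be made an end, so the cost of $P$ is at most $1$. Moreover
\[\beta(H)-\beta(H-P)=\frac{(d-2)q+e}2+1-k.\]
If $q\ge d+1$, this is at least $(d-2)(d+1)/2+1=\binom d2$. If $q\in\{d-1,d\}$ and $k=1$, then $e\ge q(d+1-q)$, and it is at least $q(2d-1-q)/2=\binom d2$. Finally, let $q\in\{d-1,d\}$ and $k\ge2$. Every vertex of $P$ has a neighbour outside $P$. Hence two consecutive vertices of a spanning cycle of $H[V(P)]$ have neighbours in different components of $H-P$. Opening the cycle there and attaching both ends shows that the cost of $P$ is at most $0$. In each case \eqref{cost} fails.

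\smallskip
Thus $(H,\cF)$ is reduced, and Corollary~\ref{reduced} gives $\varphi(H,A)\le\varphi(H)\le\beta(H)/\gamma$. This contradiction proves $(*)$, and with it Theorems~\ref{general}, \ref{main}, and~\ref{alld}. \qed

\end{document}
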